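\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\head}[1]{\bigskip{\it #1.} --- }
\newcommand{\claim}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\title{Uniqueness and Rigidity of the Cosmological $\mathrm{w_{1+\infty}}$ Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All formal deformations of the $\mathrm{w_{1+\infty}}$ algebra of soft gravitons are determined, without assuming locality, covariance or any ansatz for the structure constants. They form two branches, cosmological and Moyal, which obstruct each other. Lorentz symmetry selects the algebra of Taylor and Zhu, to all orders. At finite cosmological constant, this algebra has no nontrivial formal deformations or central extensions, and the same is true of its light-ray version in $\mathrm{CFT}_3$. The classification is extended to soft gluons of an arbitrary simple gauge algebra. The Moyal branch then survives only for $\sll_N$.
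\end{abstract}

{\it Introduction.} --- A symmetry is most predictive when there is little room for changing it. The Poincar\'e algebra, for example, can be deformed in essentially one way, and the parameter of that deformation is the curvature of spacetime. Soft theorems have revealed much larger symmetries of gravity. The positive helicity soft gravitons generate an infinite tower of currents on the celestial sphere \cite{GHPS}, which Strominger organized into a loop algebra of $\mathrm{w_{1+\infty}}$ \cite{Strominger}. It is natural to ask how much room is left for changing this algebra.

Three years ago, Taylor and Zhu \cite{TZ} found one way of doing so:
\begin{equation}\label{TZ}
[w^p_{a,m},w^q_{b,n}]=[m(q-1)-n(p-1)]\,w^{p+q-2}_{a+b,m+n}-\Lambda\,[a(q-2)-b(p-2)]\,w^{p+q-1}_{a+b,m+n}\,,
\end{equation}
where $p=1,\frac32,2,\dots$, $\ a,m\in p+\mathbb Z$ and $|m|\le p-1$. For $\Lambda\neq0$, it contains the isometries of (A)dS$_4$. They obtained it by adjusting a curvature correction to the graviton operator product expansion (OPE) until the Jacobi identity held, and they proposed a compatible action on soft gluons. Bittleston et al.\ \cite{BBHKMS} identified (\ref{TZ}) with the contact algebra of twistor space. Strominger and Wei \cite{SW} realized the same bracket, with a different range of indices, by light-ray operators in $\mathrm{CFT}_3$.\footnote{For further realizations and for extensions by additional generators, see Refs.\cite{Tropper,BGMP,DMPR,Zhu,HRS}.} A second known deformation replaces the Poisson bracket by the Moyal bracket \cite{BHS,Monteiro}. The Moyal bracket is the only deformation of the Poisson algebra of the plane \cite{Fletcher,Heuveline}. This does not settle the problem for the loop algebra: as noted in Ref.\cite{BBHKMS}, (\ref{TZ}) is not the loop algebra of any such deformation.

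In this letter, we solve the deformation problem for the loop algebra itself. We show that the two known deformations, with parameters allowed to depend on the celestial coordinate, exhaust all possibilities and cannot be combined. We then prove that (\ref{TZ}) and its light-ray version are rigid at finite $\Lambda$, and we extend these results to Einstein-Yang-Mills theory. To our knowledge, no such classification has been given before.

\head{The idea} Let $A=\C[z,z^{-1}]$ and $R=A[x,y]$. Following Refs.\cite{AMS,BBHKMS}, we identify the generators with a basis of $R$,
\begin{equation}\label{basis}
w^p_{a,m}=\tfrac12\,x^{p-1+m}\,y^{p-1-m}\,z^{a+2-p}\,.
\end{equation}
The bracket (\ref{TZ}) becomes $\mu_0+\Lambda C$, where
\begin{equation}\label{C}
\mu_0(f,g)=\{f,g\}=f_xg_y-f_yg_x\,,\qquad C(f,g)=(Df)\,g'-f'\,Dg\,,\qquad D=x\partial_x+y\partial_y-2\,,
\end{equation}
and the prime denotes $\partial_z$. The Moyal bracket, with $\nu=\hbar^2$, is
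\begin{equation}\label{Moyal}
\mu_\nu=\hbar^{-1}\sinh(\hbar\Pi)=\mu_0+\nu M+\nu^2M_2+\dots\,,\qquad M=M_1=\tfrac16\Pi^3\,,
\end{equation}
where $\Pi=\partial_x\otimes\partial_y-\partial_y\otimes\partial_x$, and each power of $\Pi$ is followed by multiplication. On the plane waves $e_k=\exp(k^xx+k^yy)$, regarded as power series in $k$, one has $\Pi^n(e_k,e_l)=[kl]^ne_{k+l}$ with $[kl]=k^xl^y-k^yl^x$.

The center of the flat algebra $(R,\mu_0)$ is $A$, spanned by the $w^1_{a,0}$. Our argument follows the fate of this center. In any deformation, a central element must begin to act as a derivation. Modulo inner derivations, antisymmetry of the bracket will force $c\in A$ to act as a multiple of
\begin{equation}\label{theta}
\theta_c=C(c,\cdot\,)=-2c\,\partial_z-c'D\,.
\end{equation}
This gives the cosmological term. If the center remains central, only the Moyal term is possible. Finally, the $\theta_c$ generate holomorphic conformal transformations, and no Moyal parameter is invariant under them. This is why the two terms exclude each other.

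To state the result, let $\mathcal B$ be a quotient of $\C[[t_1,\dots,t_r]]$, with maximal ideal $\m$. A {\it deformation} is a $\mathcal B$-bilinear Lie bracket $\mu=\mu_0+O(\m)$, defined on $R\otimes\mathcal B$ modulo every power of $\m$. Two deformations are {\it equivalent} if they are related by a linear redefinition $1+O(\m)$ of the generators. Thus we assume only that, at each order, the commutator of two generators is a finite linear combination of generators.

\claim{Theorem 1}{Every deformation of the flat algebra is equivalent to
\begin{equation}\label{family}
\mu_{\Lambda,\nu}=\mu_\nu+\Lambda C\,,\qquad\text{with}\quad \Lambda\nu=\Lambda\nu'=0\,,
\end{equation}
where $\Lambda(z)$ and $\nu(z)$ are $O(\m)$ series with coefficients in $A$. Conversely, each such bracket is a deformation. In particular, for $\mathcal B=\C[[t_1,\dots,t_r]]$, either $\nu=0$ or $\Lambda=0$.}

We use the following notation. For antisymmetric bilinear maps $\phi,\psi$ and a linear map $T$, let $\phi_f=\phi(f,\cdot\,)$ and
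\begin{align*}
(\phi\circ\psi)(f,g,h)&=\phi(f,\psi(g,h))+\text{cyclic}\,,\qquad \langle\phi,\psi\rangle=\phi\circ\psi+\psi\circ\phi\,,\\
(T\cdot\phi)(f,g)&=T\phi(f,g)-\phi(Tf,g)-\phi(f,Tg)\,.
\end{align*}
The Jacobi identity reads $\mu\circ\mu=0$. The Lie algebra differential is $d\phi=\langle\mu_0,\phi\rangle$ and $dT=-T\cdot\mu_0$. First order deformations are cocycles, $d\phi=0$, and redefinitions change them by coboundaries $dT$. Directly from the definitions,
\begin{equation}\label{Cartan}
\langle\phi,\psi\rangle(f,\cdot\,,\cdot\,)=\phi_f\cdot\psi+\psi_f\cdot\phi\,,\qquad\text{hence}\qquad \ad f\cdot\phi=d\phi_f\quad\text{if}\quad d\phi=0\,.
\end{equation}
The Jacobi identity of (\ref{TZ}) \cite{TZ,BBHKMS} states that $dC=0$ and $C\circ C=0$. Both equations remain true for $\Lambda(z)C$. For the first, this is because $\mu_0$ is $A$-bilinear. In the second, the extra term is $\Lambda\Lambda'\sum_{\rm cyc}Df\,C(g,h)$, a determinant with two equal rows. Likewise $\mu_\nu$ is a Lie bracket for any $\nu(z)$, because $\Pi$ is $A$-bilinear.

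\head{Derivations of the flat algebra} The maps $\alpha D$ and $\beta\partial_z$, with $\alpha,\beta\in A$, are derivations of $\mu_0$. We need to know that there are no other outer derivations, and that $\nu M$ is never a coboundary.

\claim{Lemma 1}{If $dT=\nu M$ with $\nu\in A$, then $\nu=0$ and $T=\ad h+\alpha D+\beta\partial_z$ for some $h\in R$ and $\alpha,\beta\in A$.}

Since $M_f=0$ when $f$ is $x$, $y$ or an element of $A$, the map $T$ obeys the Leibniz rule whenever one argument is of this type. Hence $T1$ is central, and by subtracting $\alpha D$ we can set $T1=0$. Then $0=T\{x,y\}=\partial_xTx+\partial_yTy$, so by subtracting some $\ad h$ we can also set $Tx=Ty=0$. Now $T$ commutes with $\ad x=\partial_y$ and $\ad y=-\partial_x$. Therefore $T(\alpha e_k)=\tau_k(\alpha)e_k$, where $\tau_k$ is a power series in $k$ with coefficients in $\operatorname{End}_\C A$. After dividing by $[kl]$, the hypothesis reads
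\begin{equation}
\tau_k(\alpha_1)\,\alpha_2+\alpha_1\tau_l(\alpha_2)-\tau_{k+l}(\alpha_1\alpha_2)=\tfrac16\nu\,[kl]^2\alpha_1\alpha_2\,.
\end{equation}
For $\alpha_1=\alpha_2=1$ and $l=k$, it shows that $\tau_k(1)$ is linear in $k$. It then vanishes, because $Tx=Ty=0$, and so $\nu=0$. For $\alpha_1=1$ and $l=0$, we obtain $\tau_k=\tau_0$. For $k=l=0$, we see that $\tau_0$ is a derivation of $A$, that is $\tau_0=\beta\partial_z$. This proves the lemma.

\head{From the Jacobi identity to first order deformations} Let $\phi$ be an arbitrary cocycle. We bring it to a normal form in four steps.

{\it (i) The center.} For $c\in A$, Eq.(\ref{Cartan}) gives $d\phi_c=0$. By Lemma 1, $\phi_c=\ad h_c+U(c)D+V(c)\partial_z$, where $U$ and $V$ are linear in $c$ and $h_c$ can be chosen linear in $c$. Antisymmetry of $\phi$ on $A\times A$ requires
\begin{equation}
-2U(c)\,\alpha+V(c)\,\alpha'-2U(\alpha)\,c+V(\alpha)\,c'=0\,.
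\end{equation}
Define $\Lambda=-V(1)/2$. The choice $\alpha=c=1$ gives $U(1)=0$, and then $\alpha=1$ gives $U(c)=-\Lambda c'$. The choice $\alpha=c$ gives $(V(c)+2\Lambda c)\,c'=0$, hence $V(c)=-2\Lambda c$. Thus
\begin{equation}\label{center}
\phi_c=\ad h_c+\Lambda\theta_c\,.
\end{equation}
After subtracting $\Lambda C+dT$, with $Tc=h_c$, we have $\phi_c=0$ for all $c\in A$.

{\it (ii) Translations in $x$ and $y$.} First subtract $dT$, where $\partial_xTx=\phi(x,y)$ and $T$ annihilates all other monomials. This sets $\phi(x,y)=0$. Next, define another $T$ on monomials $f$, by induction on their degree in $x$ and $y$, as the solution of
\begin{equation}
\partial_yTf=T\partial_yf+\phi(x,f)\,,\qquad \partial_xTf=T\partial_xf-\phi(y,f)
\end{equation}
that vanishes at $x=y=0$. By the inductive hypothesis, the integrability condition is
\[
\partial_x\phi(x,f)+\partial_y\phi(y,f)-\phi(x,\partial_xf)-\phi(y,\partial_yf)=0\,,
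\]
which is just $d\phi(x,y,f)=0$. This $T$ annihilates $A$, $x$ and $y$. After subtracting $dT$, we have $\phi_c=\phi_x=\phi_y=0$. By Eq.(\ref{Cartan}), $\phi$ is now invariant under $\partial_x$ and $\partial_y$, so
\begin{equation}\label{plane}
\phi(\alpha e_k,\beta e_l)=B_{k,l}(\alpha,\beta)\,e_{k+l}\,,
\end{equation}
where $B_{k,l}$ is a power series in $k,l$ whose coefficients are $\C$-bilinear maps $A\times A\to A$.

{\it (iii) Antiholomorphic Lorentz transformations.} Let $\mathfrak s=\operatorname{span}(x^2,xy,y^2)\cong\sll_2$. Decompose $\phi=\sum_r\phi^{(r)}$, where $D\cdot\phi^{(r)}=r\phi^{(r)}$. The weights $r$ are bounded above, and each $\phi^{(r)}$ is a cocycle with finitely many powers of $k$ and $l$. The cocycles of weight $r$ which have the form (\ref{plane}) and vanish on $A$ form a sum of finite-dimensional $\mathfrak s$-modules. Hence $\phi^{(r)}$ is an invariant cocycle of this type plus terms $\ad s\cdot\psi$, with $s\in\mathfrak s$ and $d\psi=0$. By Eq.(\ref{Cartan}), these terms add up to $dT_r$, with $T_r$ of weight $r$. Since $D$ is bounded below, the sum $\sum_rT_r$ terminates on every element of $R$. We can therefore take $\phi$ to be $\mathfrak s$-invariant. Every $SL_2$-invariant polynomial in $k,l$ is a polynomial in $[kl]$, so
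\begin{equation}\label{Bn}
B_{k,l}=\sum_{n\ge1}[kl]^nB_n\,,\qquad B_n(\alpha,\beta)=-(-1)^nB_n(\beta,\alpha)\,.
\end{equation}
The term $n=0$ is absent because $\phi_c=0$.

{\it (iv) Three plane waves.} We evaluate $d\phi$ on $\alpha_ie_{k_i}$, $i=1,2,3$. The brackets $u_1=[k_2k_3]$, $u_2=[k_3k_1]$ and $u_3=[k_1k_2]$ are algebraically independent. Set $P_1=\alpha_1B_n(\alpha_2,\alpha_3)$ and $Q_1=B_n(\alpha_1,\alpha_2\alpha_3)$, and define $P_{2,3}$ and $Q_{2,3}$ cyclically. For each $n$,
\begin{equation}\label{www}
(u_3-u_2)\,u_1^n\,P_1+u_1(u_3-u_2)^n\,Q_1+\text{cyclic}=0\,.
\end{equation}

For $n=1$, the coefficient of $u_1u_3$ gives $P_1+Q_1=P_3+Q_3$. This says that the commutative product $\alpha\beta+\epsilon B_1(\alpha,\beta)$, with $\epsilon^2=0$, is associative. It has the unit $1-\epsilon B_1(1,1)$, and $z$ is invertible in it. Write the $m$th power of $z$ in this product as $z^m+\epsilon\tau(z^m)$. Then $B_1(\alpha,\beta)=\tau(\alpha\beta)-\tau(\alpha)\beta-\alpha\tau(\beta)$, so the $n=1$ term is a coboundary.

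For $n\ge2$, the coefficients of $u_1^nu_2$ and $u_1^nu_3$ give $Q_2=P_1$ and $P_1=-(-1)^nQ_3$, together with their cyclic images. For even $n$, it follows that $P_1=-P_2=P_3=-P_1$, so $B_n=0$. For odd $n$, all $P_i$ and $Q_i$ are equal, which implies $B_n(\alpha,\beta)=\alpha\beta B_n(1,1)$. At $(u_1,u_2,u_3)=(1,2,3)$, Eq.(\ref{www}) then becomes
\begin{equation}
(3^n-2^{n+2}+5)\,B_n(1,1)=0\,.
\end{equation}
The numerical factor vanishes for $n=3$ and is positive for $n\ge5$. Only a multiple $\nu M$ of the Moyal cocycle survives.

Finally, suppose that $\Lambda C+\nu M=dT$. Evaluating on the pair $(1,z)$ gives $\Lambda=0$, and then Lemma 1 gives $\nu=0$. The second cohomology of the flat algebra with adjoint coefficients is therefore
\begin{equation}\label{H2}
H^2=A\,C\ \oplus\ A\,M\,.
\end{equation}

\head{All orders} The only terms of $\mu_{\Lambda,\nu}\circ\mu_{\Lambda,\nu}$ which do not vanish identically are the mixed ones,
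\begin{equation}\label{Jac}
\mu_{\Lambda,\nu}\circ\mu_{\Lambda,\nu}=\sum_{i\ge1}\langle\Lambda C,\nu^iM_i\rangle\,.
\end{equation}
The $M_i$ are $A$-bilinear, so the $i$th term is a sum of multiples of $\Lambda\nu^i$ and $\Lambda(\nu^i)'$. This proves the converse statement of Theorem 1. Since $D\cdot M=-4M$ and $\theta_c\cdot C=0$, the latter by Eq.(\ref{Cartan}) and $C\circ C=0$, we also have
\begin{equation}\label{action}
\theta_c\cdot(\nu M)=(4c'\nu-2c\nu')\,M\,,\qquad \theta_c\cdot(\Lambda C)=-2c\Lambda'\,C\,.
\end{equation}

Now let $\mu$ be any deformation. Assume that, after a redefinition, $\mu=\mu_{\Lambda,\nu}$ and $\Lambda\nu=\Lambda\nu'=0$ modulo $\m^n$. For $n=1$, this holds with $\Lambda=\nu=0$. Working modulo $\m^{n+1}$, write $\mu=\mu_{\Lambda,\nu}+\phi$, where $\phi$ has coefficients in $\m^n/\m^{n+1}$. The terms with $i\ge2$ in Eq.(\ref{Jac}) vanish at this order, so the Jacobi identity is
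\begin{equation}
d\phi+\langle\Lambda C,\nu M\rangle=0\,.
\end{equation}
We insert $c\in A$ as the first argument. Using Eqs.(\ref{Cartan}) and (\ref{action}), and $M_c=0$, we obtain
\begin{equation}\label{obstruction}
d\phi_c=\Lambda\,(4c'\nu-2c\nu')\,M\,.
\end{equation}
By Lemma 1, applied to each component in a basis of $\m^n/\m^{n+1}$, the right hand side vanishes. The choices $c=1$ and $c=z$ give $\Lambda\nu'=\Lambda\nu=0$ modulo $\m^{n+1}$. Hence $d\phi=0$, and by Eq.(\ref{H2}), $\phi=\delta\Lambda\,C+\delta\nu\,M+dT$ with coefficients in $\m^n$. The redefinition $1-T$ removes the last term. The first two are absorbed in $\Lambda$ and $\nu$, without changing $\Lambda\nu$ or $\Lambda\nu'$ modulo $\m^{n+1}$. This completes the induction, and the successive redefinitions converge $\m$-adically. The last assertion of Theorem 1 follows because $A[[t_1,\dots,t_r]]$ has no zero divisors.

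It remains to explain why $\Lambda$ should be a constant. The holomorphic Lorentz generators $L_{-1},L_0,L_1$ act on the flat algebra as $\frac12\theta_c$, with $c=1,z,z^2$. Two of them suffice.

\claim{Corollary}{Let $\mu$ be a nontrivial deformation over $\C[[t]]$ which has derivations of the form $\theta_1+O(t)$ and $\theta_z+O(t)$. Then $\mu$ is equivalent to the algebra (\ref{TZ}) with $\Lambda=\lambda t^k$, for some constant $\lambda\ne0$ and some $k\ge1$.}

Indeed, the hypothesis is preserved by equivalence, so we can take $\mu=\mu_{\Lambda,\nu}$. Let $t^k(\Lambda_kC+\nu_kM)$ be its first nonvanishing correction. At order $t^k$, the Leibniz rule says that $\theta_c\cdot(\Lambda_kC+\nu_kM)$ is a coboundary for $c=1$ and $c=z$. By Eqs.(\ref{H2}) and (\ref{action}), $\nu_k=0$ and $\Lambda_k$ is a constant $\lambda\neq0$. Theorem 1 then gives $\nu=0$, and we can write $\Lambda=\lambda t^ke^{2\sigma}$ with $\sigma\in tA[[t]]$. The redefinition $\Phi=e^{\sigma D}$ preserves $\mu_0$, while Eq.(\ref{C}) gives $\Phi^{-1}C(\Phi f,\Phi g)=e^{-2\sigma}C(f,g)$. It therefore removes $\sigma$.

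\head{Rigidity at finite $\Lambda$} So far, $\Lambda$ was a formal parameter. We now fix a number $\Lambda\neq0$ and write $[\,\cdot\,,\cdot\,]=\mu_0+\Lambda C$. In this section, $d$ and $\ad$ refer to this bracket. Consider
\begin{equation}
\kk=\C[x,y,z,F^{-1}]\,,\qquad F=z\quad\text{or}\quad F=y\,.
\end{equation}
For $F=z$, this is the algebra of Ref.\cite{TZ}. For $F=y$, Eq.(\ref{basis}) gives the range $p+m\ge1$, $\ a-p\ge-2$, which is the light-ray algebra of Ref.\cite{SW}.

\claim{Theorem 2}{In both cases, $H^2(\kk,\kk)=0$ and $H^2(\kk,\C)=0$. Thus all formal deformations and all central extensions of $\kk$ are trivial.}

Related results are known for smooth contact vector fields, with first order differential cochains \cite{Lichnerowicz} or continuous central extensions \cite{closed}. Here the cochains are unrestricted, as in the rigidity theorem for the Witt algebra \cite{Fialowski,Schlichenmaier}. We first treat the polynomial subalgebra $\p=\C[x,y,z]$, by a weight argument of Gelfand-Fuks type \cite{Fuks}, and then deal with the poles.

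The subalgebra $\n=\operatorname{span}(1,x,y)$ acts by the divergence-free vector fields
\begin{equation}\label{frame}
\ad1=-2\Lambda\partial_z\,,\qquad \ad x=\partial_y-\Lambda x\partial_z\,,\qquad \ad y=-\partial_x-\Lambda y\partial_z\,.
\end{equation}
They form a global frame on $\{F\neq0\}\cong\C^2\times\C^*$. Hence the cochain complex $C^\bullet(\n,\kk)$ is the algebraic de Rham complex of this space. We define weights by the inner derivation $\ad(-z/\Lambda)=\mathcal E-2$, where $\mathcal E=x\partial_x+y\partial_y+2z\partial_z$. A cochain which raises weights by $i$ is a form with eigenvalue $i+2$ of the Lie derivative along $\mathcal E$. By Cartan's formula, $C^\bullet(\n,\kk)$ is acyclic in all weights $i\neq-2$.

\claim{Lemma 2}{$H^n(\p,\kk)=0$ for all $n$.}

Every cochain is a sum of homogeneous components, with finitely many contributing on given arguments. The grading is inner, so the components of a cocycle with weight $i\neq0$ are exact, with primitives given by contraction with $-z/(i\Lambda)$. For weight zero, we use the Hochschild-Serre spectral sequence of $\n\subset\p$ \cite{Fuks}. Its first page is the weight zero cohomology of $C^\bullet(\n,\operatorname{Hom}(W,\kk))$, with $W=\bigwedge^r(\p/\n)$. The weight spaces $W_i$ are finite-dimensional and have $i\ge0$, and $\n$ lowers weights. Filter the cochains by their vanishing on $\bigoplus_{j<i}W_j$. This filtration is complete, and its quotients are $W_i^*$ tensored with the weight $i$ part of $C^\bullet(\n,\kk)$. They are all acyclic, so the first page vanishes and the lemma follows.

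To control the poles, we use the fact that the product can be recovered from the bracket. Eq.(\ref{C}) gives
\[
[zf,g]-[f,zg]=\Lambda(2-D)(fg)\,,\qquad [xf,yg]-[yf,xg]=(4+D)(fg)\,,
\]
and therefore
\begin{equation}\label{product}
6\Lambda\,fg=[zf,g]-[f,zg]+\Lambda[xf,yg]-\Lambda[yf,xg]\,.
\end{equation}
Let $I_K=F^K\p$, which is a subalgebra for $K\ge2$. The bracket is of first order in each argument. Hence for every $f\in\kk$, there is a $K_f$ such that $[f,I_K]\subset I_{K-K_f}$ for $K\ge K_f$. Note also that a differential or bidifferential operator which vanishes on $I_K$ vanishes identically, because elements of $I_K$ have arbitrary finite jets at any point where $F\ne0$.

\claim{Lemma 3}{If $\delta:I_K\to\kk$ obeys the Leibniz rule, with $K\geq2$, then $\delta=\ad h$ on $I_{2K}$ for a unique $h\in\kk$.}

We first show that $\delta$ is a differential operator; see Ref.\cite{Skryabin} for results of this kind for vector fields. Let $P$ be a point with $F(P)\neq0$, let $\m_P\subset\p$ be its ideal, and let $J=F^K\m_P^2$. Elements of $J$ vanish at $P$ to second order, so $\delta[f,g]=[\delta f,g]+[f,\delta g]$ vanishes at $P$ for $f,g\in J$. By Eq.(\ref{product}), $J^2\subset[J,J]$. Hence $\delta(F^{2K}\m_P^4)$ vanishes at $P$. Like any linear map on polynomials, $f\mapsto\delta(F^{2K}f)$ has a unique expansion $\sum_{\bf n}c_{\bf n}\partial^{\bf n}f$, with $c_{\bf n}\in\kk$. Applying it to monomials centered at $P$, we find $c_{\bf n}(P)=0$ for $|{\bf n}|\ge4$. Since $P$ is arbitrary, these coefficients vanish. Thus $\delta$ agrees on $I_{2K}$ with a differential operator on $\kk$. This operator obeys the Leibniz rule on $I_{2K}$, hence everywhere, and by Lemma 2 it equals some $\ad h$ on $\p$. If $\ad h$ vanishes on $I_{2K}$, it vanishes on $\p$, and then $h=0$ by Lemma 2. This proves Lemma 3.

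Now let $\phi$ be a $\kk$-valued 2-cocycle on $\kk$. By Lemma 2, we can subtract a coboundary so that $\phi(\p,\p)=0$. Given $f\in\kk$, take $K$ so large that $[f,I_K]\subset\p$. The cocycle condition then says that $\phi_f$ obeys the Leibniz rule on $I_K$. By Lemma 3, $\phi_f=\ad(Tf)$ on $I_{2K}$. By uniqueness, $Tf$ does not depend on $K$, is linear in $f$, and vanishes for $f\in\p$. After subtracting $dT$, every $\phi_f$ vanishes on $I_K$ for large $K$. For given $f,g$ and for $h\in I_K$ with $K$ large, the equation $d\phi(f,g,h)=0$ has only one term left, $[h,\phi(f,g)]=0$. By the uniqueness in Lemma 3, $\phi(f,g)=0$. Hence $H^2(\kk,\kk)=0$.

Next, let $\omega$ be a $\C$-valued 2-cocycle. Contraction of the frame (\ref{frame}) with $dx\,dy\,dz$ identifies the chain complex $\bigwedge^2\n\otimes\kk\to\n\otimes\kk\to\kk\to0$ with $\Omega^1\to\Omega^2\to\Omega^3\to0$. The latter is exact, because $\C^2\times\C^*$ has no cohomology in degrees two and three. As a functional on $\n\otimes\kk$, the cocycle $\omega$ annihilates the image of the first map. So $\omega(e,f)=\ell([e,f])$ for $e\in\n$ and some functional $\ell$, and after subtracting a coboundary we have $\omega(\n,\kk)=0$. The cocycle condition now gives $\omega(f,[e,g])=-\omega([e,f],g)$ for $e\in\n$. By exactness $[\n,\kk]=\kk$, so induction on the weight of $f\in\p$ yields $\omega(\p,\kk)=0$. Finally, take any $f\in\kk$ and choose $K$ with $[f,I_K]\subset\p$. The cocycle condition gives $\omega(f,[I_K,\kk])=0$. But $[I_K,\kk]=\kk$ by Eq.(\ref{product}), so $\omega=0$. This completes the proof of Theorem 2.

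In particular, the Witt algebra of the $w^1_{a,0}$ cannot acquire a central charge inside (\ref{TZ}). Likewise, any c-number terms in the light-ray commutators of Ref.\cite{SW} that respect the Jacobi identity can be removed by shifting the generators by constants.

\head{Gauge theory} Let $\g$ be a finite-dimensional simple complex Lie algebra with invariant form $\kappa$, taken to be the trace form for $\sll_N$. We adjoin the soft gluons $Xs\in\g\otimes R$, with the basis $S^{q,X}_{b,n}=Xx^{q-1+n}y^{q-1-n}z^{b+1-q}$. On gluons, we define $D=x\partial_x+y\partial_y$, and we set
\begin{align}
\mu_0(f,Xs)&=X\{f,s\}\,,& \mu_0(Xr,Ys)&=[X,Y]\,rs\,,\\
C(f,Xs)&=(Df)\,Xs'-f'D(Xs)\,,& C(Xr,Ys)&=0\,.
\end{align}
Then $\mu_0+\Lambda C$ is the Lie bracket proposed in Ref.\cite{TZ} and realized on twistor space in Ref.\cite{BBHKMS}:
\begin{equation}\label{wS}
[w^p_{a,m},S^{q,X}_{b,n}]=[m(q-1)-n(p-1)]\,S^{p+q-2,X}_{a+b,m+n}-\Lambda\,[a(q-1)-b(p-2)]\,S^{p+q-1,X}_{a+b,m+n}\,.
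\end{equation}
As before, $\Lambda$ may depend on $z$.

For $\g=\sll_N$, there is also the familiar noncommutative $U(N)$ algebra. We identify $f+Xs$ with the matrix $f\mathbf 1/2\hbar+Xs$ and take commutators in the star product $e^{\hbar\Pi}$. The graviton and mixed brackets are then given by $\hbar^{-1}\sinh\hbar\Pi$, while
\begin{equation}\label{star}
\mu_\nu(Xr,Ys)=\Big([X,Y]\cosh\hbar\Pi+X\!\diamond Y\,\sinh\hbar\Pi+\frac{4\hbar}{N}\,\kappa(X,Y)\sinh\hbar\Pi\Big)(r,s)\,.
\end{equation}
Here $X\diamond Y$ is the traceless part of $XY+YX$, and the last term is a graviton. For $N\geq3$, we set $\nu=\hbar$. For $N=2$, where $X\diamond Y=0$, we set $\nu=\hbar^2$. In both cases, $M$ denotes the term linear in $\nu$.

\claim{Theorem 3}{If $\g$ is not isomorphic to any $\sll_N$, every deformation of the flat graviton-gluon algebra is equivalent to $\mu_0+\Lambda(z)C$. If $\g=\sll_N$, Theorem 1 holds with $\mu_\nu$ defined by the star commutator above. The Corollary and Theorem 2 hold for the graviton-gluon algebra of every simple $\g$.}

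We go through the previous arguments and supply what is needed. If $\g$ is not of type $\sll_N$, the terms $\nu M$ are to be omitted.

In Lemma 1, the center is still $A$, and we reach $T1=Tx=Ty=0$ as before. Since $M_X=0$ for $X\in\g$, the restriction of $T$ to $\g$ is a 1-cocycle with values in $A\oplus\g\otimes A$. By Whitehead's lemma, it is removed by an inner derivation from $\g\otimes A$. Then $T$ commutes with $\g$, so it acts by some $\tau_k$ on gravitons and by some $\tilde\tau_k$ on gluons. For $N\ge3$, we get $\nu=0$ at once, because $dT(Xr,Ys)$ is proportional to $[X,Y]$ and $M(Xr,Ys)$ to $X\diamond Y$. The graviton bracket gives $\tau_k=\beta\partial_z$ as before, and also $\nu=0$ for $N=2$. After subtracting $\beta\partial_z$, the mixed bracket gives $\tilde\tau_{k+l}(\alpha_1\alpha_2)=\alpha_1\tilde\tau_l(\alpha_2)$. So $\tilde\tau_k$ is multiplication by an element of $A$, which must vanish because of the gluon bracket. Hence Lemma 1 continues to hold.

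Steps (i) and (ii) are unchanged, and step (iii) applies with $\mathfrak s=\sll_2\oplus\g$. The equivariant maps $\g\otimes\g\to\g$ are spanned by the commutator and, for $\sll_N$ with $N\geq3$, by $\diamond$. Therefore $\phi(f,g)=\phi_1(f,g)$ is a graviton, $\phi(f,Xs)=X\phi_2(f,s)$, and
\begin{equation}
\phi(Xr,Ys)=[X,Y]\,\phi_3(r,s)+X\!\diamond Y\,\phi_4(r,s)+\kappa(X,Y)\,\phi_5(r,s)\,.
\end{equation}
Each $\phi_i$ has an expansion $\sum_n[kl]^nB_n$, with no $n=0$ term in $\phi_1$ or $\phi_2$. By step (iv), we can take $\phi_1=\rho\,\Pi^3/6$ with $\rho\in A$. Three components of $d\phi=0$ remain.

For two gravitons and one gluon, $\phi_2=\rho\,\Pi^3/6$ is a solution, by the Jacobi identity of the Moyal bracket. The coefficients of $\phi_2-\rho\,\Pi^3/6$ therefore obey the homogeneous equation
\begin{align}
&(u_3-u_2)u_1^n\,\alpha_1B_n(\alpha_2,\alpha_3)+u_1(u_3-u_2)^nB_n(\alpha_1,\alpha_2\alpha_3)-(u_1-u_3)(-u_2)^n\alpha_2B_n(\alpha_1,\alpha_3)\nonumber\\
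&\qquad+u_2(u_1-u_3)^nB_n(\alpha_2,\alpha_1\alpha_3)-u_3(u_1-u_2)^nB_n(\alpha_1\alpha_2,\alpha_3)=0\,.
\end{align}
For $n\geq2$, the coefficient of $u_1u_3^n$ gives $B_n=0$. For $n=1$, the same coefficient at $\alpha_3=1$ gives $B_1(\alpha_1,\alpha_2)=B_1(\alpha_1\alpha_2,1)-\alpha_1B_1(\alpha_2,1)$. This is removed by the coboundary of the map $-B_1(\,\cdot\,,1)$ acting on gluons. So $\phi_2=\rho\,\Pi^3/6$.

For one graviton and two gluons, $\phi_3=\rho\,\Pi^2/2$, $\phi_4=\phi_5=0$ is a solution, because the Moyal bracket acts by derivations of the symmetrized star product $\cosh\hbar\Pi$. The coefficients of each of $\phi_3-\rho\,\Pi^2/2$, $\phi_4$ and $\phi_5$ therefore obey
\begin{equation}
(u_3-u_2)u_1^n\,\alpha_1B_n(\alpha_2,\alpha_3)-u_3(u_1-u_2)^nB_n(\alpha_1\alpha_2,\alpha_3)+u_2(u_1-u_3)^nB_n(\alpha_2,\alpha_1\alpha_3)=0\,.
\end{equation}
The coefficients of $u_1^nu_3$ and $u_1^nu_2$ show that $B_n$ is $A$-bilinear. For $n\ge2$, the coefficient of $u_2^nu_3$ gives $B_n=0$. Since $\phi_3$ is symmetric while $\phi_4$ and $\phi_5$ are antisymmetric,
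\begin{equation}
\phi_3=\beta\,\Pi^0+\tfrac12\rho\,\Pi^2\,,\qquad\phi_4=\eta\,\Pi\,,\qquad\phi_5=\gamma\,\Pi\,,\qquad \beta,\eta,\gamma\in A\,.
\end{equation}
The $\beta$ term is the coboundary of a rescaling of gluons. The $\eta$ term exists only for $\sll_N$ with $N\ge3$, where it is the cocycle $\eta M$. We subtract both.

For three gluons $X_ie_{k_i}$, the gluon component of $d\phi=0$ reads
\[
\tfrac12\rho\,\big(u_1^2+(u_3-u_2)^2\big)[X_1,[X_2,X_3]]+\gamma\,u_1(u_3-u_2)\,\kappa(X_2,X_3)X_1+\text{cyclic}=0\,.
\]
The coefficient of $u_2u_3$ gives
\begin{equation}\label{color}
\rho\,[X_1,[X_2,X_3]]=\gamma\,\big(\kappa(X_1,X_2)X_3-\kappa(X_1,X_3)X_2\big)\,.
\end{equation}
If $\g$ has rank at least two, we can choose $X_2$ and $X_3$ commuting and linearly independent, with $\kappa(X_1,X_2)\neq0$. Then $\gamma=0$, and hence $\rho=0$. For $\sll_2$, Eq.(\ref{color}) gives $\gamma=2\rho$, and by Eq.(\ref{star}), $\phi=\rho M$. We conclude that $H^2=A\,C\oplus A\,M$ for $\sll_N$, and $H^2=A\,C$ for all other $\g$.

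The induction to all orders and the proof of the Corollary now apply as written. The only change is that $D\cdot M=-2M$ for $N\geq3$, so that $4c'\nu$ becomes $2c'\nu$ in Eqs.(\ref{action}) and (\ref{obstruction}).

For Theorem 2, we tensor $\kk$, $\p$, $I_K$ and $J$ with $\C\oplus\g$. The subalgebra $\n$ acts on gluons by the same vector fields (\ref{frame}), but weights on gluons are measured by $\mathcal E$, so their de Rham classes have weight $0$ instead of $-2$. In Lemma 2, we use $\n\oplus\g$ in place of $\n$. The only quotient of the filtration which is not already acyclic for $\n$ is the one with $i=0$ and gluon coefficients. There $\g$ acts trivially on $W_0$, because the weight zero part of $\p/(\n\oplus\g)$ is spanned by $x^2,xy,y^2,z$. This quotient is acyclic as well, since $H^\bullet(\g,\g)=0$. In the remaining steps, differential operators become matrix-valued, and Eq.(\ref{product}) is supplemented by $[Xr,Ys]=[X,Y]rs$ with $[\g,\g]=\g$. This completes the proof of Theorem 3.

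\head{Discussion} In this letter, we determined all formal deformations of the soft graviton algebra, with or without soft gluons. The cosmological deformation is the only one compatible with Lorentz symmetry, and once it is switched on, no further deformation or central term is possible. Up to redefinitions, the coefficients in Eqs.(\ref{TZ}) and (\ref{wS}) are thus forced, and soft gluon currents cannot acquire a Kac-Moody level at $\Lambda\ne0$. The result also accounts for the factors of conformal dimension inserted in the OPE of Ref.\cite{TZ}. At the soft values $\Delta=4-2p$, they are the eigenvalues of $-D$, and the way in which $D$ enters is fixed by Eq.(\ref{center}). Our argument says nothing about the OPE at generic $\Delta$.

The theorems concern Lie brackets on the given set of generators. They do not cover additional towers of currents \cite{BGMP,HRS,Mago}, or commutators nonlinear in the currents, such as those arising at one loop \cite{Bittleston}. They do show that any nontrivial perturbative correction to (\ref{TZ}) at $\Lambda\neq0$ has to lie outside the linear framework considered here. Formal rigidity also does not exclude non-isomorphic algebras at finite values of a parameter, as is known from current algebras \cite{FS}.

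It would be interesting to solve the same problem for the subalgebra with integer $p$, which is relevant to Eguchi-Hanson space and has further deformations \cite{BH}. That subalgebra does not contain $x$ and $y$, so step (ii) would have to be replaced.

\end{document}
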